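\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\fC}{\mathfrak{C}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\Sph}{\mathbf{S}}
\newcommand{\Dsk}{\mathbf{D}}
\newcommand{\Glob}{\mathrm{Glob}}
\newcommand{\Ex}{\mathrm{Ex}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Fam}{\mathrm{Fam}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}

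\title{A Higman Embedding Theorem for Higher Dimensional Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gaucher and Goubault model higher dimensional automata by globular
CW-complexes. The behaviour of such a complex on a set of observed states
consists of the spaces of execution paths between these states, together with
their concatenation. We prove that a finite dimensional behaviour with finitely
many states comes from a finite complex if and only if it is recursive. This is
a Higman embedding theorem for $(\infty,1)$-categories without identities, and
the embedding is fully faithful.

We deduce that one complex with finitely many cells in each dimension contains
every recursive behaviour. Likewise, every recursively presented semigroup
embeds in one monoid which has finite derivation type and is of type
bi-$\mathrm{FP}_\infty$. The hypothesis on the dimension in the first result
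cannot be dropped.
\end{abstract}

\tableofcontents

\section{Introduction}

A concurrent program is a finite text, and it is modelled by a higher
dimensional automaton (HDA) with finitely many cells. Its executions form
topological spaces, whose components are the schedules of the program. Gaucher
and Goubault \cite{GG} introduced globular CW-complexes in order to classify
such behaviours up to deformation. A classification has to say when two
behaviours are the same, and which behaviours occur. This paper is about the
second problem.

Without directed loops, the path spaces of a finite globular CW-complex have
finite homotopy type, and globes show that all finite homotopy types occur.
Ziemia\'nski \cite{Zie} proved that the connected ones already occur as
components of execution spaces of programs with semaphores. Loops change the
picture. Take three edges $l:a\to h$, $d:h\to h$ and $r:h\to b$. The paths
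$ld^nr$ from $a$ to $b$ form a copy of $\N$, so the state $h$ acts as a
counter. Add edges $t,t':h\to h'$, $d':h'\to h'$, $r':h'\to b$ and five
$2$-cells
\[td'=dt,\qquad t'd'=ddt',\qquad tr'=r,\qquad t'r'=r,\qquad lt=lt'.\]
The letters $t$ and $t'$ can now travel along a path, copying or doubling the
counter. The path space from $a$ to $b$ becomes equivalent to the graph on $\N$
with an edge from $n$ to $2n$ for every $n$. An observer who only sees $a$ and
$b$ sees an infinite complex.

Path spaces in the presence of loops have been described in two settings. For
finite precubical sets there are the simplicial models of Raussen \cite{Rau}.
For globular complexes of dimension $2$, the components are aspherical and
their fundamental groups are the diagram groups \cite{Far,GS}. Neither
description says what a finite complex can do in general.

We show that, in finite dimension, the only restriction is computability.
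A behaviour is formalized as a \emph{flow} \cite{G03}, that is a category
without identities enriched in spaces. The main result is the following
(Theorem~\ref{main}).
\begin{quote}\itshape
A finite dimensional flow with finitely many states is equivalent to the
restriction of a finite globular CW-complex to a set of states if and only if it
is recursive.
\end{quote}
For instance $K(\Q,1)$ and the rational spheres are path spaces of finite
complexes. It also follows that no recursively enumerable system of moves can
generate the relation of having equivalent path spaces
(Corollary~\ref{analytic}).

The model for this statement is Higman's embedding theorem for groups
\cite{Hig}, extended to semigroups by Murskii \cite{Mur}. Those theorems concern
generators and relations, that is, only the set of components of a path space.
Higher dimensional versions are known for groups. Sapir \cite{Sap} treated
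aspherical $2$-complexes. Embeddings in groups of type $F_n$ and $F_\infty$,
discussed in \cite{FZ}, were recently obtained in \cite{BM} and \cite{OAI}.
Here paths cannot be reversed, concatenation need not be cancellative, the path
spaces have arbitrary homotopy groups, and the embedding is full. We do not use
the results on groups.

Section~\ref{flows} recalls flows and puts a recursive flow in a form where the
attaching maps involve words of bounded length. Section~\ref{counters} contains
the main step: every computable diagram of sets of a suitable finite shape is
equivalent to a diagram of spaces built from finitely many counters. This is a
homotopical relative of the theorem of Bergstra and Tucker on hidden functions
\cite{BT}. Higher coherence is obtained from the fact, due to Taylor
\cite{Tay}, that a majority operation kills homotopy groups.
Section~\ref{cells} trades the counters for hidden states, as in the example
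above, and proves the main result.

Section~\ref{universal} constructs one complex of finite type containing every
recursive flow, and one monoid of finite type containing every recursively
presented semigroup (Theorem~\ref{univ}). This bears on the discussion of
Squier's theorem at the end of \cite{GG}. The passage to finite type uses the
mapping torus of a self-embedding of a universal object. That device comes from
group theory \cite{BDM} (compare also \cite{OAI}), and we combine it with
Mather's trick \cite{Mat}. Section~\ref{why} explains why the main result needs
a bound on the dimension.

\section{Finite and recursive flows}\label{flows}

\subsection{Globular CW-complex and flow}

A space is a simplicial set.

\begin{defn}
A flow $C$ consists of a set $C^0$ of states, of spaces $\P_{a,b}C$ for
$a,b\in C^0$, and of an associative concatenation
$\P_{a,b}C\times\P_{b,c}C\to\P_{a,c}C$. The sum of the $\P_{a,b}C$ is denoted by
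$\P C$. For $O\subset C^0$, the restriction $C|_O$ keeps the states in $O$ and
all paths between them. A morphism $C\to C'$ is
\begin{itemize}
\item full if it is injective on states and is a weak equivalence on each path
space;
\item an equivalence if it is full and bijective on states;
\item an embedding if $\P C\to\P C'$ is a weak equivalence onto a union of
components.
\end{itemize}
\end{defn}

The flow $\Glob(Z)$ has two states $0,1$, with $\P_{0,1}=Z$ and no other path.
Attaching a cell of dimension $n+1$ means forming a homotopy pushout along
$\Glob(\Sph^{n-1})\to\Glob(\Dsk^n)$. A \emph{complex} is a flow obtained from a
set of states by attaching cells. Its path space has one cell
$e^{n_1}\times\dots\times e^{n_r}$ for each composable word of cells of
dimensions $n_i+1$. So attaching cells of dimension $>n+1$ is an
\emph{$n$-connected} morphism, meaning that it is $n$-connected on path spaces.

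A flow is \emph{finite} if it is equivalent to a complex with finitely many
states and cells. It has \emph{dimension $\leq d$} if it is equivalent to a
complex with no cell of dimension $>d$. It has \emph{finite type} if it is
equivalent to a complex with finitely many states and finitely many cells in
each dimension.

By \cite{G05}, globular CW-complexes up to S-homotopy are the same as flows up
to equivalence. Globular cells correspond to cells, and path spaces are
preserved up to homotopy. We therefore work with flows only.

Adding identities to a flow $C$ gives an $\infty$-category $C^+$, and this
operation preserves cell attachments. We use the following result of Haine,
Ramzi and Steinebrunner, who credit its first assertion to Martini and Wolf.

\begin{thm}[{\cite[Theorem 0.1]{HRS}}]\label{hrs}
Let $\mathcal D=\mathcal B\sqcup_{\mathcal A}\mathcal C$ be a pushout of
$\infty$-categories, with $\mathcal A\to\mathcal B$ fully faithful. Then
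$\mathcal C\to\mathcal D$ is fully faithful. For $b\in\mathcal B$ and
$c\in\mathcal C$ there is a natural equivalence
\[\Map_{\mathcal D}(c,b)\simeq
|\mathcal C_{c/}\times_{\mathcal C}\mathcal A\times_{\mathcal B}\mathcal B_{/b}|,\]
and dually for $\Map_{\mathcal D}(b,c)$. The space of maps from $b$ to
$b'\in\mathcal B$ is unchanged if there is no morphism from $b$ to $\mathcal A$,
or none from $\mathcal A$ to $b'$.
\end{thm}

In particular, full morphisms of flows are stable under homotopy pushout, and
attaching cells between states of $O$ commutes with restriction to $O$.

\subsection{Cells and computations}

Besides flows we shall meet simplicial monoids, simplicial presheaves, and flows
enriched in simplicial presheaves. Once the states are fixed, each of these is
the category of simplicial algebras of a many-sorted theory. It carries
Quillen's model structure \cite{Qui}, and Kan's functor $\Ex^\infty$, applied
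sort by sort, is a fibrant replacement. Cell complexes and finite objects are
defined as for flows.

For a cell complex $A$, the fold map $A\sqcup A\to A$ is obtained by attaching
one $(n+1)$-cell for each $n$-cell of $A$. Hence a morphism between finite
objects is equivalent to a finite sequence of cell attachments, its
\emph{mapping cylinder}. It follows that finite objects are stable under finite
homotopy colimits.

\begin{defn}
One of these objects is computable if its sorts and simplices form decidable
sets of integers on which all the operations are computable. A flow, or a space,
is recursive if it is equivalent to a computable one.
\end{defn}

Recursively enumerable sets of simplices give the same notion, since a simplex
can be paired with the time at which it is enumerated. A finite complex, attached
along simplicial maps, is computable: its simplices are words in finitely many
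generators and their degeneracies. A morphism of the homotopy category is called
computable if it is given by a finite zigzag of computable maps.

Let $A$ be a finite complex. A morphism $A\to B$ of the homotopy category is
represented by a map $A\to\Ex^kB$, and a homotopy by a map
$A\to(\Ex^kB)^{\Delta^1}$. These are finite data. So if there exist finitely many
finite complexes and morphisms satisfying finitely many given equations in the
homotopy category, they can be found by an exhaustive \emph{search}.

\subsection{Bounded presentations}

Fix a set of states $O$. Let $\cS$ be the category of sequences
$s=(a_0,\dots,a_k)$ in $O$ with $k\geq1$, the morphisms being the inclusions of
subsequences. We identify $s$ with the presheaf that it represents.

\begin{defn}
A presentation is a simplicial presheaf $X$ on $\cS$. Let $X_k$ be the sum of
the spaces $X(a_0,\dots,a_k)$. A cell of $X$ of dimension $k+q$ is a
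non-degenerate $q$-simplex of $X_k$.
\end{defn}

A flow $C$ has a nerve $\cN C$, given by
$\cN C(a_0,\dots,a_k)=\prod_i\P_{a_{i-1},a_i}C$. In the other direction, following
Boardman and Vogt \cite{BV}, let $W(X)$ be the flow generated by the pairs
$(x;t)\in X_k\times(\Delta^1)^{k-1}$ with the relations
\[(x;t)=\begin{cases}
(d_ix;\,t_1,\dots,\widehat{t_i},\dots,t_{k-1})&\text{if }t_i=0,\\
(x|_{0,\dots,i};\,t_{<i})*(x|_{i,\dots,k};\,t_{>i})&\text{if }t_i=1.
\end{cases}\]
Each cell of $X$ attaches $\Glob((\Delta^1)^{k-1}\times\Delta^q)$ along its
boundary. So $W(X)$ is a complex with the same cells as $X$.

\begin{lem}\label{W}
The functor $W$ preserves equivalences and homotopy colimits. If all the maps
$X(a_0,\dots,a_k)\to\prod_iX(a_{i-1},a_i)$ are weak equivalences, then so is
$X_1\to\P W(X)$. In particular $W(\cN C)\simeq C$.
\end{lem}

\begin{proof}
For $T\subset\{1,\dots,k-1\}$, cut $\{0,\dots,k\}$ at the elements of $T$ into
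intervals of lengths $k_1,\dots,k_r$, and put
$X_{k,T}=X_{k_1}\times_O\dots\times_OX_{k_r}$. The space $\P W(X)$ is built by
attaching the products $X_{k,T}\times(\Delta^1)^{k-1-|T|}$ along the boundary of
the cube, by increasing $k$ and then decreasing $|T|$. So $W$ preserves
equivalences. It preserves colimits and sends inclusions to cofibrations, hence
it preserves homotopy colimits.

Let $P'$ be the quotient of $\bigsqcup_kX_k\times(\Delta^1)^{k-1}$ by the
relations for $t_i=0$ only. It retracts by deformation onto $X_1$ by shrinking
$t$ to $0$. It is built in the same way as $\P W(X)$, with $X_k$ in place of
$X_{k,T}$. Under the hypothesis, $P'\to\P W(X)$ is therefore a weak equivalence.
\end{proof}

\begin{lem}\label{short}
Let $X$ be a finite presentation, and let $B$ be obtained from $W(X)$ by
attaching finitely many cells of dimension $\leq d$. Then $B\simeq W(X')$ under
$W(X)$, where $X'$ is obtained from $X$ by adding finitely many cells of
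dimension $\leq d+1$.
\end{lem}

\begin{proof}
It suffices to treat one cell, attached along $f:\Sph^{n-1}\to\P W(X)$ with
$n\leq d-1$. For $s=(a_0,\dots,a_k)$ and $0<i<k$, let $\Lambda_i\subset s$
consist of the subsequences other than $s$ and $d_is$. Call the inclusion
\[\Lambda_i\times\Delta^q\cup s\times\partial\Delta^q\subset s\times\Delta^q\]
a box of dimension $k+q$. Attaching a box adds two cells, of dimensions $k+q$
and $k+q-1$. In $W(X)$ the second is a free face of the first, so $W(X)$ does
not change up to equivalence.

The small object argument for boxes produces a presentation satisfying the
hypothesis of Lemma~\ref{W}, because $s$ is obtained from its consecutive edges
by attaching inner horns. So after finitely many boxes, $f$ becomes homotopic to
a map into $X_1$. By cellular approximation, this map and the homotopy only
involve cells of dimension $\leq d$. Boxes of dimension $>d+1$ add no such cell,
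and the other boxes are attached along such cells. We may thus keep only the
boxes of dimension $\leq d+1$. It remains to attach to $X_1$ the cone on a
subdivided $(n-1)$-sphere.
\end{proof}

\begin{prop}\label{bounded}
A recursive flow $C$ of dimension $\leq d$ with finitely many states is
equivalent to $W(X)$ for a computable presentation $X$ of dimension $\leq d+2$.
\end{prop}

\begin{proof}
Take $C$ computable. Then $W(\cN C)$ is the union of a computable increasing
sequence of finite subcomplexes $C_j$. We construct finite presentations
$\emptyset=X^0\subset X^1\subset\cdots$ of dimension $\leq d+2$, equivalences of
$W(X^i)$ with finite complexes of dimension $\leq d$, integers $j_0<j_1<\cdots$,
and morphisms of the homotopy category
\[W(X^0)\to C_{j_0}\to W(X^1)\to C_{j_1}\to\cdots\]
such that the composite of any two consecutive ones is the inclusion.

Suppose $W(X^i)\to C_{j_i}$ is constructed. Since $C$ has dimension $\leq d$,
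compactness shows that an inclusion $C_{j_i}\subset C_{j_{i+1}}$ factors up to
homotopy through a finite complex $B$ of dimension $\leq d$. The mapping cylinder
of $W(X^i)\to B$ attaches cells of dimension $\leq d+1$, and Lemma~\ref{short}
gives $X^{i+1}$ with $W(X^{i+1})\simeq B$.

So the next stage exists whatever the previous choices, and it can be found by
search. The union $X$ of the $X^i$ is then computable. The two interleaved
sequences have the same homotopy colimit, so $W(X)\simeq C$.
\end{proof}

A presentation of bounded dimension amounts to a finite diagram of sets. Let $O$
be finite. Call a presentation \emph{cyclic} if it is generated by one cell. Let
$\cI$ be a skeleton of the category of cyclic presentations of dimension
$\leq m$ and of their monomorphisms. It is a finite category, and its
non-identity morphisms increase the number of cells. For $\tau\in\cI$, let
$X[\tau]$ be the set of monomorphisms $\tau\to X$. For a functor $Y$ on
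$\cI^{op}$, let $\mathrm{Bar}(Y)$ be the diagonal of
\[[n]\longmapsto\bigsqcup_{\tau_0\to\dots\to\tau_n}Y(\tau_n)\times\tau_0 .\]

\begin{lem}\label{bar}
If $X$ has dimension $\leq m$, then $\mathrm{Bar}(X[-])\to X$ is an equivalence.
\end{lem}

\begin{proof}
Before the diagonal is taken, the fibre over a simplex $x$ is the nerve of the
poset of cyclic subobjects of $X$ containing $x$. This poset has a least element.
\end{proof}

\section{Computable sets and counters}\label{counters}

\subsection{Counter spaces}

Let $\sN=\Delta^1/\partial\Delta^1$, with loop $d$, bipointed twice at its
vertex. Let $\sN'$ consist of an edge $l$ followed by a loop $d$, bipointed at
the two ends of $l$. Let $\cO$ be the category of finite products of copies of
$\sN$ and $\sN'$, with the bipointed simplicial maps. For $Q\in\cO$, let
$\Gamma Q$ be the set of morphisms from the first base point to the second in
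the fundamental category of $Q$. The functor $\Gamma$ preserves products, and
\[\Gamma\sN=\{d^n\}=\N,\qquad\Gamma\sN'=\{ld^n\}=\N.\]
The map $\Delta^0\to\sN$ represents $0$. Two maps $\sN'\to\sN$ fix $d$ and send
$l$ to the degenerate edge and to $d$ respectively. They induce $n\mapsto n$ and
$n\mapsto n+1$.

A \emph{counter space} is a simplicial presheaf on $\cO$. We identify $Q$ with
the presheaf that it represents, so the cells are the products
$Q\times\Delta^n$. Finite complexes are stable under products. The left Kan
extension of $\Gamma$ replaces each cell $Q\times\Delta^n$ by
$\Gamma Q\times\Delta^n$, and it preserves colimits and finite products. A
\emph{$Q$-point} of $Y$ is a vertex of $Y(Q)$. It induces a function
$\Gamma Q\to\pi_0\Gamma Y$.

\begin{defn}
Let $\Omega$ be a decidable set and $Y$ a finite complex of counter spaces. A
function $\pi_0\Gamma Y\to\Omega$ is computable if it is computable on each
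$0$-cell. A model of $\Omega$ is such a $Y$ with a computable function for which
$\Gamma Y\to\Omega$ is a weak equivalence. Morphisms of models commute with the
functions to $\Omega$.
\end{defn}

\subsection{Four operations on models}

\begin{lem}\label{machine}
Let $Y$ be a model of $\Omega$ and let $u:\Gamma Q\to\Omega$ be computable.
There are a morphism of models $Y\to Y'$ and a $Q$-point of $Y'$ inducing $u$.
\end{lem}

\begin{proof}
Every object of $\cO$ has a map to some $\sN^k$ which is bijective on $\Gamma$.
So we may suppose $Q=\sN^k$. After gluing the cylinders of such maps to the
$0$-cells of $Y$, we may also suppose that $Y$ has points $p_j:\sN^{k_j}\to Y$,
$1\leq j\leq r$, which together cover $\Omega$. By searching for preimages, lift
$u$ to a computable function $\tilde u:\N^k\to\bigsqcup_j\N^{k_j}$.

Choose a counter machine computing $\tilde u$, with $c$ counters and one halting
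state for each $j$, which halts \emph{from every configuration}. Such machines
are classical \cite{She}. To obtain one, increase a counter $t$ until a fixed
algorithm for $\tilde u(x)$ is found to stop within $t$ steps, then return its
result. The test and the output are primitive recursive. They can thus be
programmed by loops whose bodies do not touch their own control counters, and
such programs end from every configuration. The main loop ends from every value
of $(x,t)$.

Attach to $Y$ a $0$-cell $\sN^c$ for each control state, and the following
$1$-cells.
\begin{itemize}
\item For an increment of the counter $i$, a cell
$\sN^{i-1}\times\sN'\times\sN^{c-i}\times\Delta^1$. It is glued to the present
state by $n\mapsto n$ and to the next state by $n\mapsto n+1$.
\item For a test and decrement, the same cell with the two maps exchanged, and a
cell $\sN^{i-1}\times\Delta^0\times\sN^{c-i}\times\Delta^1$ for the case where the
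counter is zero.
\item For the halting state $j$, a cell $\sN^c\times\Delta^1$ joining it to the
composite of $p_j$ with the projection onto the output counters.
\end{itemize}
On $\Gamma$ this adds the graph of configurations of the machine. Each new
vertex has exactly one outgoing edge and reaches $\Gamma Y$ in finitely many
steps. Hence $\Gamma Y'$ retracts by deformation onto $\Gamma Y$, and $Y'$ is a
model. The initial configurations form the required $Q$-point.
\end{proof}

\begin{lem}\label{garbage}
Let $\Omega$ be non-empty and let $Y$ be a model of $\Omega\sqcup G$. There is a
map from $Y$ to a model of $\Omega$ which induces the identity on $\Omega$.
\end{lem}

\begin{proof}
After adding a disjoint $0$-cell $\sN$, the set $G$ is infinite, and there is a
computable bijection $\N\to G$. By Lemma~\ref{machine} we may suppose that this
bijection, and a constant function $\N\to\Omega$, are induced by $\sN$-points.
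Join these points by a cell $\sN\times\Delta^1$. Each component indexed by $G$ is
now tied by exactly one edge to a component indexed by $\Omega$.
\end{proof}

Since $\sN$ is a model of $\N$, every non-empty decidable set has a model. In the
next two proofs, homotopy pushouts are double mapping cylinders. We use that a
homotopy pushout of sets along an injection is the ordinary pushout.

\begin{lem}\label{connect}
Let $t_0,t_1$ be two $Q$-points of a model $Y$ of $\Omega$ which induce the same
function $u:\Gamma Q\to\Omega$. There is a morphism of models $Y\to Y'$ such
that $t_0$ and $t_1$ lie in the same component of $Y'(Q)$.
\end{lem}

\begin{proof}
Let $F$ be the homotopy pushout of two copies of $Y^2$ along the diagonal. Map it
to $Y^3$ by $(x,y)\mapsto(x,y,x)$ on one copy and $(x,y)\mapsto(x,y,y)$ on the
other. Map it to $Y$ by the third coordinate. Form the homotopy pushouts
\[Y_1=(Q\times Y^3)\sqcup_{Q\times F}Y,\qquad Y_2=Y_1\sqcup_{Q\times Y}Q,\]
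where $Q\times Y$ maps to $Q$ by projection and to $Y_1$ by
$(q,z)\mapsto(q,t_0q,t_1q,z)$. In $Y_2(Q)$ we have paths
\[t_0\sim(\mathrm{id},t_0,t_1,t_0)\sim\mathrm{id}_Q\sim
(\mathrm{id},t_0,t_1,t_1)\sim t_1 .\]

The space $\Gamma F$ is equivalent to the set of triples $(x,y,z)\in\Omega^3$
with $z\in\{x,y\}$. Hence $\Gamma Y_1\simeq\Omega\sqcup G_1$, where $G_1$ is the
set of $(q,x,y,z)\in\Gamma Q\times\Omega^3$ with $z\notin\{x,y\}$. The second
pushout adds a vertex for each $q\in\Gamma Q$. It joins this vertex by one edge
to $u(q)\in\Omega$, and by one edge to each $(q,u(q),u(q),z)\in G_1$. No element
of $G_1$ meets two of these edges, so no cycle appears and no two elements of
$\Omega$ become connected. Thus $Y_2$ is a model of $\Omega\sqcup G_2$, where
$G_2\subset G_1$ is the decidable subset defined by $(x,y)\neq(u(q),u(q))$. Apply
Lemma~\ref{garbage}.
\end{proof}

\begin{lem}\label{majority}
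For every model $Y$ of a non-empty set $\Omega$ there is a morphism of models
$j:Y\to Y'$ which is trivial on $\pi_n(Y(Q),z)$ for all $Q$, $z$ and $n\geq1$.
\end{lem}

\begin{proof}
Let $F$ be the homotopy colimit of three copies of $Y^2$ glued along the
diagonal. Map it to $Y^3$ by sending $(x,y)$ to $(y,x,x)$, $(x,y,x)$ and
$(x,x,y)$ respectively, and to $Y$ by $(x,y)\mapsto x$. Then $\Gamma F$ is
equivalent to the set of triples with a repeated entry. So the homotopy pushout
$Y^3\sqcup_FY$ is a model of $\Omega\sqcup G$, where $G$ is the set of triples of
distinct elements. Lemma~\ref{garbage} gives a model $Y'$ of $\Omega$ with maps
$j:Y\to Y'$ and $\mu:Y^3\to Y'$.

Evaluate at $Q$. The maps $\mu(-,z,z)$, $\mu(z,-,z)$ and $\mu(z,z,-)$ are
homotopic to the constant $j(z)$. The homomorphism induced by $\mu$ on
$\pi_n(Y(Q),z)^3$ is thus trivial on each factor, hence trivial. And $j$ is
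homotopic to the composite of $\mu$ with the diagonal.
\end{proof}

\subsection{Models of computable diagrams}

\begin{thm}\label{resolution}
Let $L$ be a finite complex of counter spaces with a computable function
$\pi_0\Gamma L\to\Omega$. Then $L$ is a subcomplex of a model of $\Omega$,
compatibly with the functions to $\Omega$.
\end{thm}

\begin{proof}
If $\Omega$ is empty, so is $L$. Otherwise start from any model $Y$ and construct
a map $L\to\Ex^\infty Y$ over $\Omega$ cell by cell, enlarging $Y$ at each step.
Lemma~\ref{machine} extends the map over a $0$-cell, Lemma~\ref{connect} over a
$1$-cell, and Lemma~\ref{majority} over a cell of dimension $\geq2$. Then take
the mapping cylinder.
\end{proof}

An \emph{$\cO$-flow} is a flow enriched in counter spaces. Applying $\Gamma$ to
its path spaces gives a flow.

\begin{cor}\label{enriched}
Let $X$ be a computable presentation of dimension $\leq m$ with finitely many
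states. There are a finite complex of $\cO$-flows $\bB$ and a computable
equivalence $\Gamma\bB\to W(X)$.
\end{cor}

\begin{proof}
We construct a functor $Y$ on $\cI^{op}$ such that $Y(\tau)$ is a model of
$X[\tau]$, naturally in $\tau$. Proceed by decreasing number of cells of $\tau$.
Let $L_\tau$ be the colimit of the $Y(\tau')$ over the non-identity arrows
$\tau\to\tau'$. It is a finite complex, because each $Y(\tau')$ was obtained from
$L_{\tau'}$ by attaching finitely many cells. It has a computable function to
$X[\tau]$, and Theorem~\ref{resolution} gives $Y(\tau)\supset L_\tau$.

Since $\cI$ has finitely many non-degenerate chains, $\mathrm{Bar}(Y)$ is built
from finitely many products of an object $Q$ with a cell of presentations. Apply
$W$ to its value at each object of $\cO$. The result $\bB$ is a finite complex of
$\cO$-flows, and $\Gamma\bB=W(\mathrm{Bar}(\Gamma Y))$ cell by cell.
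Lemmas~\ref{bar} and~\ref{W} complete the proof.
\end{proof}

\section{From counters to globular cells}\label{cells}

\subsection{Parallel and sequential counters}

In an $\cO$-flow, two concatenated paths may depend on the same counter. In an
automaton they go through two different loops, one after the other. We first
pass from the former situation to the latter.

Let $\cQ$ be the category of non-empty words $\bq=(Q_1,\dots,Q_r)$ in the objects
of $\cO$. A morphism to $(R_1,\dots,R_s)$ is a division of $\bq$ into $s$
consecutive non-empty blocks, together with a map from the product of the $j$-th
block to $R_j$ for each $j$. The functor $\pi:\cQ\to\cO$, $\pi\bq=\prod_iQ_i$, is
left adjoint to the inclusion of the words of length one. So the restriction
$\pi^*$ of presheaves preserves representable objects, hence finite complexes,
and its left adjoint satisfies $\pi_!\pi^*=\mathrm{id}$.

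A \emph{$\cQ$-flow} $\bA$ consists of simplicial presheaves $\P_{a,b}\bA$ on
$\cQ$ and of natural associative maps
\[\P_{a,b}\bA(\bq)\times\P_{b,c}\bA(\bq')\to\P_{a,c}\bA(\bq\bq').\]
In other words it is a flow enriched for the Day convolution. The functor $\pi_!$
turns this convolution into the product. Applied to path spaces, it takes
$\cQ$-flows to $\cO$-flows and preserves cell attachments. The path spaces of a
complex are themselves complexes, so $\pi_!$ need not be derived on complexes.
We write $\Gamma$ also for $\Gamma\pi_!$.

\begin{lem}\label{sequential}
Every finite $\cO$-flow is equivalent to $\pi_!\bA$ for a finite complex of
$\cQ$-flows $\bA$.
\end{lem}

\begin{proof}
Suppose that a cell is attached to $\pi_!\bA$ between $a$ and $b$. Its attaching
map factors through $\pi_!Z$ for a finite subcomplex $Z\subset\P_{a,b}\bA$. Let
$Z'$ be $\pi_!Z$ with this cell attached. The adjoint $Z\to\pi^*Z'$ is a map of
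finite presheaves, so the homotopy pushout of $\bA$ along
$\Glob(Z)\to\Glob(\pi^*Z')$ is finite. Its image by $\pi_!$ is the pushout of
$\pi_!\bA$ along $\Glob(\pi_!Z)\to\Glob(Z')$, as required.
\end{proof}

\subsection{Hiding a family of cells}

The finite automaton will be built as a simplicial set $D$. We regard $D$ as
presenting the $\infty$-category $\fC D$, where $\fC$ is the left adjoint of the
homotopy coherent nerve \cite{Lur}.

\begin{defn}
A simplicial set is non-contracting if
\begin{enumerate}
\item every simplex whose long edge is degenerate is constant;
\item every $2$-simplex whose two short edges are degenerate is constant.
\end{enumerate}
\end{defn}

If $D$ is finite and non-contracting, then $\fC D=F(D)^+$ for a finite complex
$F(D)$. Indeed, sending the degenerate edges to $1$ and the others to
$\varepsilon$ defines a functor from $\fC D$ to the monoid
$\{1,\varepsilon=\varepsilon^2\}$. Each non-degenerate simplex of positive
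dimension attaches one cell to $\fC D$, and this cell lies over $\varepsilon$.

For $Q\in\cO$ put $Q^w=\Delta^1\vee Q\vee\Delta^1$. We call the two added edges
\emph{whiskers}. For a word $\bq$ put $\|\bq\|=Q_1^w\vee\dots\vee Q_r^w$, with end
points $0$ and $1$. This simplicial set is finite and non-contracting. There is
a map $\|\bq\|\to(\prod_iQ_i)^w$ which keeps the first and last whiskers,
collapses the others, and runs through the factors one after the other. These maps
make $\|-\|$ a functor on $\cQ$, which sends concatenation to wedge.

Put $\Gamma'\bq=\fC\|\bq\|(0,1)$. Then
$\Gamma'(\bq\bq')=\Gamma'\bq\times\Gamma'\bq'$. The natural map
$\Gamma'\bq\to\Gamma\bq$ is a weak equivalence, since a product of graphs is
categorically equivalent to the nerve of its fundamental category. By left Kan
extension, each complex of $\cQ$-flows $\bA$ gives a flow $\Gamma'\bA$ with an
equivalence $\Gamma'\bA\to\Gamma\bA$.

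For a simplicial set $D$, define a $\cQ$-flow $\Fam(D)$ of families of paths. Its
states are the vertices of $D$. An $n$-simplex of $\P_{a,b}\Fam(D)(\bq)$ is a map
$\|\bq\|\times\Delta^n\to D$ which is constant at $a$ over $0$, is constant at $b$
over $1$, and sends every edge over the last whisker to a non-degenerate edge.

A family can be evaluated on the values of its counters. Let $D\subset RD$ be the
quasi-category given by the small object argument for inner horns, and let
$M_D(a,b)$ be the diagonal of $[n]\mapsto\fC((RD)^{\Delta^n})(a,b)$. These spaces
form a simplicial category. The map $\fC D(a,b)\to M_D(a,b)$ is a weak
equivalence, because $RD\to(RD)^{\Delta^n}$ is fully faithful. Applying $\fC$ to
maps $\|\bq\|\to D^{\Delta^n}$ gives
\[\mathrm{ev}:\Gamma'\bq\times\P_{a,b}\Fam(D)(\bq)\to M_D(a,b).\]
This map is natural in $D$ and compatible with morphisms of $\cQ$ and with
concatenation. If $D$ is non-contracting, it avoids the components of the
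identities. So if $\bA$ is a complex whose states form a set $O$ of vertices of
$D$, a map $\bA\to\Ex^\infty\Fam(D)$ induces a morphism $\Gamma\bA\to F(D)|_O$ of
the homotopy category.

Fix $\bq$ and put $K=\|\bq\|$. For a finite simplicial set $J$, let
\[K_J=(K\times J)\sqcup_{\{0,1\}\times J}\{0,1\}.\]
There is a tautological map $J\to\P_{0,1}\Fam(K_J)(\bq)$. Let $J^\triangleright$
be the cone on $J$, with its apex as final vertex.

\begin{lem}\label{sweep}
Evaluation $\Gamma'\bq\times J\to M_{K_J}(0,1)$ is a weak equivalence. The functor
$K_J\to K_{J^\triangleright}$ is an equivalence on every mapping space except
possibly the one from $0$ to $1$.
\end{lem}

\begin{proof}
Apply Theorem~\ref{hrs} to collapse first $\{0\}\times J$ and then
$\{1\}\times J$. Let $x\neq0,1$ be a vertex of $K$ and $p$ a vertex of $J$. The
mapping spaces between such objects $(x,p)$ are those of $K\times J$. Moreover
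\begin{align*}
\Map(0,(x,p))&\simeq\Map_K(0,x)\times|J_{/p}|\simeq\Map_K(0,x),\\
\Map((x,p),1)&\simeq\Map_K(x,1)\times|J_{p/}|\simeq\Map_K(x,1),
\end{align*}
the slices being taken in the $\infty$-category presented by $J$. Since
$J\to J^\triangleright$ is fully faithful, the second assertion follows.

After the first collapse, the first formula also holds for $x=1$. The second
collapse takes its colimit over $p\in J$, and gives
$\Map(0,1)\simeq\Gamma\bq\times|J|$ naturally in $J$. So both sides of the
evaluation map, as functors of $J$, preserve weak homotopy equivalences, the
empty set and homotopy pushouts. Evaluation is an equivalence for $J=\Delta^0$,
hence for all finite $J$.
\end{proof}

\begin{prop}\label{hide}
Let $\bA$ be a finite complex of $\cQ$-flows with states $O$. There are a finite
non-contracting simplicial set $D\supset O$ and a map $\bA\to\Ex^\infty\Fam(D)$
which induces an equivalence $\Gamma\bA\simeq F(D)|_O$.
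\end{prop}

\begin{proof}
If $\bA$ has no cell, take $D=O$. Suppose that $D$ is constructed for $\bA$, and
let $\bA'$ be obtained by attaching a cell $\bq\times\Delta^n$ between $a$ and $b$.
The attaching map gives a map $J\to\P_{a,b}\Fam(D)(\bq)$, where $J$ is an iterated
subdivision of $\partial\Delta^n$. This is a map $K_J\to D$. Put
\[D'=D\sqcup_{K_J}K_{J^\triangleright}.\]

We check that $D'$ is non-contracting. A simplex $\sigma$ of $D'$ not in $D$ is a
simplex of $K\times J^\triangleright$ whose last vertex lies over the apex, and
which lies neither over $0$ nor over $1$. Its long edge has the same properties.
If that edge is degenerate, then $\sigma$ lies in the copy of $K$ over the apex,
so it is constant.

Now let $\sigma$ be such a $2$-simplex, with both short edges degenerate in $D'$.
If its second edge is not in $D$, then neither is the first, and $\sigma$ again
lies over the apex and is constant. If its second edge is in $D$, it lies over
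$1$. The first edge then lies over the last whisker, and such an edge is
non-degenerate in $D'$ by the definition of $\Fam(D)$. So this case does not occur.

The map from $J$ extends to $J^\triangleright\to\P_{a,b}\Fam(D')(\bq)$. As
$J^\triangleright$ is contractible, the map
$\partial\Delta^n\to\Ex^\infty J^\triangleright$ extends to $\Delta^n$. This
defines $\bA'\to\Ex^\infty\Fam(D')$.

Let $\overline K$ be the pushout of the $\infty$-category $K_J$ along
\begin{equation}\label{family}
\Glob(\Gamma'\bq\times J)^+\to\Glob(\Gamma'\bq\times J^\triangleright)^+ .
\end{equation}
No non-identity morphism of $K_J$ ends at $0$ or starts at $1$, so this pushout
only changes $\Map(0,1)$. By Lemma~\ref{sweep}, $\overline K\to
K_{J^\triangleright}$ is fully faithful. By Theorem~\ref{hrs}, so is its pushout
$D\sqcup_{K_J}\overline K\to D'$. The source of this functor is the pushout of
$D$ along \eqref{family}, and attaching cells commutes with restriction to $O$.
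So $F(D')|_O$ is obtained from $F(D)|_O$ by the attachment \eqref{family}.

The flow $\Gamma'\bA'$ is obtained from $\Gamma'\bA$ by the same attachment. By
naturality of evaluation, $\Gamma'\bA'\to F(D')|_O$ is the induced morphism of
homotopy pushouts. It is therefore an equivalence.
\end{proof}

The edges of $D'$ running towards the apex play the role of the letters $t$ and
$t'$ of the introduction.

\subsection{The embedding theorem}

\begin{thm}\label{main}
Let $C$ be a finite dimensional flow with finitely many states. The following
conditions are equivalent:
\begin{enumerate}
\item $C$ is recursive;
\item $C$ is equivalent to the restriction of a finite globular CW-complex to a
set of states.
\end{enumerate}
\end{thm}

\begin{proof}
A finite complex is equivalent to a computable one, and restrictions of the
latter are computable. Conversely, Proposition~\ref{bounded},
Corollary~\ref{enriched}, Lemma~\ref{sequential} and Proposition~\ref{hide} give
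\[C\simeq W(X)\simeq\Gamma\bB\simeq\Gamma\bA\simeq F(D)|_O.\qedhere\]
\end{proof}

We shall need this construction to be uniform.

\begin{prop}\label{effective}
From an integer $m$, a program for a presentation $X$ of dimension $\leq m$ on a
finite set of states, and the list of the $\tau\in\cI$ with
$X[\tau]\neq\emptyset$, one can compute a finite complex and a computable full
morphism from $W(X)$ to it.
\end{prop}

\begin{proof}
Lemmas~\ref{machine} to~\ref{majority} are explicit operations on finite
complexes and programs, once $\Omega$ is known to be non-empty. In
Theorem~\ref{resolution}, the extension over each cell and the final mapping
cylinder are found by search. So $\bB$ can be computed. The complex $\bA$ and an
equivalence $\pi_!\bA\to\Ex^k\bB$ are found by search. The simplicial set $D$ is
then explicit, up to the extensions over $\Delta^n$, which are found by search.
The full morphism is the zigzag of computable maps
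\[W(X)\leftarrow\Gamma\bB\to\Ex^k\Gamma\bB\leftarrow\Gamma'\bA
\to\Ex^\infty M'_D\leftarrow F(D),\]
where $M'_D$ is the part of $M_D$ lying over $\varepsilon$.
\end{proof}

\begin{cor}\label{analytic}
A finite dimensional homotopy type is a path space of a finite globular
CW-complex if and only if it is recursive. The problem of deciding whether two
path spaces of finite globular CW-complexes are weakly equivalent is
$\Sigma^1_1$-hard. In particular it is not recursively enumerable.
\end{cor}

\begin{proof}
For the first assertion apply Theorem~\ref{main} to a globe. For the second,
isomorphism of computable torsion-free abelian groups is $\Sigma^1_1$-complete
\cite{DM}. Such a group $G$ is the colimit of a computable sequence of finitely
presented abelian groups. The telescope of their Moore spaces is a Moore space
$M(G,2)$, which we can take to be a computable ordered simplicial complex of
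dimension exactly $4$. Regard it as a presentation with two states and
$X_k=\emptyset$ for $k\geq2$. Its cyclic subobjects are the simplices of dimension
$\leq4$, so Proposition~\ref{effective} applies uniformly in $G$. Finally,
$M(G,2)\simeq M(G',2)$ if and only if $G\cong G'$.
\end{proof}

\section{A universal complex of finite type}\label{universal}

A flow with one state is a simplicial semigroup. Let $\sigma C$ be obtained from a
flow $C$ by identifying all the states. Its path space is the sum of the products
$\P_{a_1,b_1}C\times\dots\times\P_{a_r,b_r}C$ with $b_i\neq a_{i+1}$. So
$C\to\sigma C$ is an embedding, and $\sigma$ preserves equivalences, cells and
computability. For the same reason the factors of a free product of simplicial
semigroups embed in it. We write $E$ for the semigroup with one element.

We also use complexes of simplicial monoids, in which attaching maps may use the
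identity.

\subsection{Finite type and mapping torus}

The first lemma follows the classical argument for CW-complexes \cite{Wal}.

\begin{lem}\label{wall}
Let $T$ be a simplicial semigroup or monoid. If for every $n$ it receives an
$n$-connected morphism from a finite complex, then it has finite type.
\end{lem}

\begin{proof}
Let $A\to T$ be $n$-connected, with $A$ finite of dimension $\leq n+1$. It
suffices to make it $(n+1)$-connected by attaching finitely many cells of
dimension $n+2$, since one can start with $n=-1$ and $A$ initial. Choose an
$(n+1)$-connected morphism $B\to T$ with $B$ finite, and lift $A$ to $B$. The lift
is $n$-connected, and we regard it as a finite relative complex.

Let $c=\Glob(\Dsk^k)$ be a relative cell with $k$ minimal, and suppose $k\leq n$.
We may assume that it is attached to $A$. Its disk is homotopic relative to the
boundary to a disk in $\P A$. The two disks form a $k$-sphere which is
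null-homotopic in $\P B$. Attach a cell $c'$ along this sphere, and a cell $c''$
along the union of $c'$ and the null-homotopy. This does not change $B$ up to
equivalence, and $A\cup c\cup c'\simeq A$. So $c$ has been traded for $c''$, whose
dimension is larger by $2$.

After finitely many trades, all the relative cells have dimension $\geq n+2$.
Attach to $A$ those of dimension $n+2$.
\end{proof}

\begin{lem}\label{forget}
A simplicial monoid $T$ of finite type has finite type as a flow.
\end{lem}

\begin{proof}
First let $T$ be the free monoid on a finite set $G$. The flow $E\simeq W(\cN E)$
has finite type. As a flow, $T$ is obtained from $E$ by freely adjoining the
$E^+$-bimodule $G$ with trivial actions. This bimodule is a retract of a free one,
so it may be replaced by its two-sided bar resolution, which has finitely many
cells in each dimension. Hence $T$ has finite type.

In general take $T$ to be a complex. Each monoid $T_q$ of $q$-simplices is free on
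a finite set, and the flow $T$ is the homotopy colimit of the flows $T_q$. The
homotopy colimit over the face maps with $q\leq n$ is a finite one, so it has
finite type, and its morphism to $T$ is $n$-connected. Apply Lemma~\ref{wall}.
\end{proof}

For an endomorphism $\varphi$ of a simplicial monoid $U$, the \emph{mapping torus}
$T(\varphi)$ is the coequalizer of $\varphi$ and the identity in
$\infty$-categories. It has one object, so we regard it as a simplicial monoid.

\begin{lem}\label{torus}
If $\varphi$ is an embedding, then so is $U\to T(\varphi)$. If $U$ is homotopy
discrete, then so is $T(\varphi)$. If for every $n$ the morphism $\varphi$ factors
up to homotopy through a complex with finitely many cells of dimension $\leq n$,
then $T(\varphi)$ has finite type.
\end{lem}

\begin{proof}
For $\alpha:U\to V$ and $\beta:V\to U$, the morphism $\alpha$ induces an
equivalence $T(\beta\alpha)\simeq T(\alpha\beta)$, since both are the colimit of
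the diagram $U\rightleftarrows V$. This is Mather's trick.

In particular $\varphi$ induces an equivalence of $T(\varphi)$ with itself. So the
torus does not change if $U$ is replaced by the colimit $U_\infty$ of the iterates
of $\varphi$, on which $\varphi$ is invertible. It is then a colimit over the
groupoid $B\Z$, that is the semidirect product $U_\infty\rtimes\Z$, whose
underlying space is $U_\infty\times\Z$. The first two assertions follow.

If $V$ is a complex, $T(\alpha\beta)$ is obtained from the free product $V*\Z$ by
attaching one $(k+1)$-cell for each $k$-cell of $V$. The monoid $\Z$ is finite: it
is built from a generator, a left inverse, a right inverse and two $2$-cells. So
Lemma~\ref{wall} gives the last assertion.
\end{proof}

\subsection{The universal flow and the universal monoid}

A semigroup is \emph{recursively presented} if it has countably many generators
and a recursively enumerable set of relations. It is then a recursive flow: take
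as $q$-simplices the $(q+1)$-tuples of words which are equal in the semigroup.
Conversely, $\pi_0$ of a recursive flow with one state is recursively presented.

\begin{thm}\label{univ}
\begin{enumerate}
\item There is a globular CW-complex with one state and finitely many cells in
each dimension in which every recursive flow embeds.
\item There is a discrete monoid $M$, of finite type both as a simplicial monoid
and as a flow, which contains every recursively presented semigroup as a
subsemigroup.
\end{enumerate}
\end{thm}

\begin{proof}
Let each program enumerate a presentation with one state, by listing cells with
their faces and ignoring the outputs which make no sense. Let $U_1$ be the image
by $W$ of the sum of all these presentations. It is computable. Every recursive
flow with one state is equivalent to one of its free factors, so every recursive
flow embeds in $U_1$. Likewise $U_2=\pi_0U_1$ is a recursively presented semigroup
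containing all the others.

Fix $i\in\{1,2\}$ and a computable model of $U_i$. Let $Z$ be the mapping cylinder
of the map from the sum of all finite presentations to the terminal presentation
$\cN E$. Put $X=\cN U_i\sqcup Z$ and $U=W(X)\simeq U_i*E$. Every cyclic
presentation of dimension $\leq n$ embeds in the $n$-skeleton $X^{(n)}$. So
Proposition~\ref{effective} gives, uniformly in $n$, finite complexes $D_n$ and
computable full morphisms $W(X^{(n)})\to D_n$.

Let $V_n$ be the homotopy pushout of $U\leftarrow W(X^{(n)})\to D_n$. It is
obtained from $D_n$ by attaching cells of dimension $>n$. Let $V$ be the homotopy
colimit of all the $V_n$ glued along $U$. By Theorem~\ref{hrs} and a passage to
the sequential colimit, $U\to V$ is full.

The flow $V$ is recursive. Indeed it is the homotopy colimit of a computable
tree-shaped diagram of computable flows, made of the zigzags above. Regard all of
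them as flows on the set $V^0$, apply $\cN$, glue the mapping cylinders, and apply
$W$. The result is computable, and it is equivalent to $V$ by Lemma~\ref{W}.

If $i=1$, then $\sigma V$ embeds in $U_1$, hence in $U$. If $i=2$, then $U$ is
homotopy discrete, so it embeds in $\pi_0\sigma V$, which embeds in $U_2$, hence
in $U$. In both cases we obtain an embedding $\varphi:U\to U$ which factors
through every $\sigma V_n$. Add identities. By Lemma~\ref{torus}, $T(\varphi^+)$
has finite type, contains $U$, and is homotopy discrete if $i=2$. By
Lemma~\ref{forget} it also has finite type as a flow.
\end{proof}

To compare with the usual finiteness conditions we need a standard resolution.

\begin{lem}\label{diagonal}
Let $A$ be a complex of simplicial monoids. The $\Z[A]$-bimodule $\Z[A]$ is
equivalent to a cell complex of free bimodules, with one cell of degree $0$ and
one cell of degree $k$ for each $k$-cell of $A$.
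\end{lem}

\begin{proof}
Each monoid $A_q$ is free. The kernel of the multiplication
$\Z[A_q]\otimes\Z[A_q]\to\Z[A_q]$ is thus the free bimodule on the elements
$g\otimes1-1\otimes g$, where $g$ runs over the generators. So this kernel is a
cell complex with a cell of degree $k-1$ for each $k$-cell of $A$. Take the cone of
its inclusion.
\end{proof}

\begin{cor}\label{squier}
The monoid $M$ is finitely presented, has finite derivation type, and is of type
bi-$\mathrm{FP}_\infty$. Up to isomorphism, its finitely generated subsemigroups
are exactly the finitely generated recursively presented semigroups.
\end{cor}

\begin{proof}
Let $A\simeq M$ be a complex of monoids of finite type. Its cells of dimensions
$1$ and $2$ give a finite presentation of $M$. The $2$-skeleton of the space $A$ is
the Squier complex of this presentation, together with the translates of finitely
many $2$-cells. Its components are simply connected, which is the definition of
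finite derivation type \cite{SOK}. Extending scalars from $\Z[A]$ to $\Z[M]$ in
Lemma~\ref{diagonal} gives a resolution of $\Z[M]$ by finitely generated free
bimodules. Finally, a finitely generated subsemigroup of a finitely presented
monoid is recursively presented.
\end{proof}

\section{Why a bound on the dimension?}\label{why}

One might hope that hidden states can simulate cells of unbounded dimension, so
that the complex of Theorem~\ref{univ} could be taken finite. This is not so:
$r$ commuting independent loops always require a cell of dimension at least $r$.
The proof uses the ghost lemma, as in Rouquier's bounds on the dimension of
triangulated categories \cite{Rou}.

\begin{thm}\label{rank}
If the semigroup $\N^r\setminus\{0\}$ embeds in a flow of dimension $\leq d$, then
$r\leq d$.
\end{thm}

\begin{proof}
Apply $\sigma$ and add an identity. We get a complex of monoids $A$ of dimension
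$\leq d$, and a submonoid $B\simeq\N^r$ which is a union of components of $A$. Put
$G=\Z^r$, on which $B$ acts through $\pi_0B$, and consider the homotopy orbit space
\[H=G\times^h_BA\times^h_BG.\]
The $\N^r$-set $G$ is the sequential colimit of copies of $\N^r$ along translation
by $(1,\dots,1)$. Sequential colimits preserve inclusions of components. So
$G\times^h_BB\times^h_BG\simeq G$ is a union of components of $H$, invariant under
$G\times G$. Thus $\Q[G]$ is a direct summand of the rational chain complex
$C_*(H)$ in the derived category of $\Q[G\times G]$.

By Lemma~\ref{diagonal}, $C_*(H)$ has a filtration with $d+1$ layers, each a sum of
shifts of $C_*(G\times_B^hA)\otimes_\Q C_*(A\times^h_BG)$. Let
$k=\Q(x_1,\dots,x_r)$ be the fraction field of $\Q[G]$, and localize to
$R=k\otimes_\Q k$. Complexes of $k$-vector spaces split, so each layer becomes a
sum of shifts of $R$. The summand $\Q[G]$ becomes $k$.

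A morphism out of a sum of shifts of $R$ is zero as soon as it is zero on homology.
By induction on the filtration, a composite of $d+1$ morphisms which are zero on
homology vanishes on the localized complex, hence on its summand $k$. Now $k$ is
the quotient of $R$ by the regular sequence $x_i\otimes1-1\otimes x_i$. So
$\mathrm{Ext}^*_R(k,k)$ is an exterior algebra on $r$ classes of degree $1$. Their
product is a non-zero composite $k\to k[1]\to\dots\to k[r]$ of $r$ morphisms which
are zero on homology. Hence $r\leq d$.
\end{proof}

The bound is attained by the directed torus $F(\sN^d)$. The wreath product
$\Z\wr\Z$ is finitely generated, has a solvable word problem, and contains every
$\N^r$. It is therefore a recursive flow which embeds in no finite globular
CW-complex.

\section{Concluding remarks and some open questions}

Among finite dimensional behaviours, those of finite globular CW-complexes are
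exactly the recursive ones. Two limits of this statement should be kept in mind.
Hiding states is more general than a temporal deformation, since a hidden state
may carry a genuine choice. And globular complexes are more general than
precubical sets: in a finite precubical set, homotopic paths have the same length,
so every component of a path space has finite homotopy type.

A finite complex can also have behaviours of infinite dimension. For example, the
complex with one edge $x$ and one $2$-cell $x=xx$ has as path space a classifying
space of Thompson's group $F$ \cite{Far,GS}. We have not characterized these
behaviours.

\begin{question}
Which infinite dimensional homotopy types are path spaces of finite globular
CW-complexes? Is $\mathbb{RP}^\infty$ one of them?
\end{question}

The embeddings of Theorem~\ref{univ} are not full, because the mapping torus adds
new components. Those of monoids need not preserve the identity.

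\begin{question}
Is every recursive flow with finitely many states a restriction of a complex of
finite type?
\end{question}

Squier proved that a monoid with a decidable word problem need not have a finite
canonical rewriting system, by exhibiting homological and homotopical finiteness
conditions \cite{Squ,SOK}. Gaucher and Goubault \cite{GG} suggested that such
conditions should be strengthened by taking the direction of time into account.
Finite type in the present sense is a condition of that kind. Theorem~\ref{univ}
shows that it can always be met by enlarging the monoid. So it cannot be used to
give a negative answer to the following problem, which is suggested by the work of
Bauer \cite{Bau} and is open as far as we know.

\begin{question}
Does every finitely generated monoid with a decidable word problem embed, as a
semigroup, in a monoid presented by a finite canonical rewriting system?
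\end{question}

\end{document}
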